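\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}_d}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Reinfection Times for the Contact Process\\ on a Random Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

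\begin{abstract}
\noindent
Start the contact process from one vertex of a random regular graph on $N$ vertices. Fernley showed that the time of the $k$th reinfection of that vertex, for $k=\lfloor\log^\epsilon N\rfloor$, detects the second critical value of the regular tree.

\noindent
We find the asymptotics of this time, with exact constants, for every $k\to\infty$ and every supercritical infection rate, including the second critical value itself. In the weak survival phase we locate the end of the long healthy period to constant order and identify its limit law. The proofs rest on a Kesten--Stigum theorem for the contact process on the tree, conjectured by Fernley, and they also give the cutoff profile of the epidemic.
\end{abstract}

\section{Introduction}

Fix $d\geq3$ and let $dN$ be even. Give $d$ half-edges to each vertex of $[N]=\{1,\dots,N\}$ and match them uniformly at random, keeping loops and multiple edges. The result is the \emph{configuration model} $\sG$. Its local limit is the $d$-regular tree $\T$, whose root we call $o$.

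In the contact process, each infected vertex recovers at rate $1$ and transmits along each of its edges at rate $\lambda$. We write $\xi^A_t$ for the process on $\T$ started from $A$ and $X_t^A$ for the process on $\sG$, with $\xi=\xi^{\{o\}}$ and $X=X^{\{1\}}$. Let $p(A)$ be the probability that $\xi^A$ survives, and $p=p(\{o\})$.

The tree has two critical values $0<\lambda_1<\lambda_2<\infty$, the thresholds for survival and for infinitely many reinfections of the root \cite{Pem92,Lig96}. We use the following facts, all of which can be found in \cite[Section I.4]{Lig99}.

\begin{theorem}\label{thm_tree}
Let $\lambda>\lambda_1$.
\begin{enumerate}[label=(\alph*)]
\item \cite{MS92,MSZ94} There are $c=c_\lambda>0$ and $C<\infty$ with $e^{ct}\leq\e|\xi_t|\leq Ce^{ct}$ for all $t\geq0$.
\item \cite{Zha96,LS98} If $\lambda\leq\lambda_2$, then almost surely each vertex is infected only finitely often, and a vertex at distance $n$ from $o$ is ever infected with probability at most $(d-1)^{-n/2}$.
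\item \cite{Zha96,SS98} If $\lambda>\lambda_2$, then $\p(\xi^A_t\cap D\neq\emptyset)\to p(A)p(D)$ as $t\to\infty$, for all finite $A,D$.
\end{enumerate}
\end{theorem}

On $\sG$, the first critical value separates logarithmic from exponential extinction times \cite{MV16,LS17}. Lalley and Su \cite{LS17} also proved a cutoff: an infection that survives from one vertex reaches density $p$ at time $(1+o(1))t_N$, where
\[
t_N:=\frac1c\log N .
\]

The second critical value was found on $\sG$ by Fernley, whose theorem we quote from its arXiv version. Let $I_k$ be the $k$th time at which vertex $1$ passes from healthy to infected in $X$, with $I_k=\infty$ if there is no such time.

\begin{theorem}[\cite{Fer26}]\label{thm_fernley}
Let $k=\lfloor\log^\epsilon N\rfloor$ with $\epsilon\in(0,1)$. Conditionally on survival for a diverging time, $I_k=\Theta_\p(k)$ if $\lambda>\lambda_2$, and $I_k=t_N+\Theta_\p(k)$ if $\lambda_1<\lambda<\lambda_2$.
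\end{theorem}

This leaves open the other ordinals $k$, the constant in front of $k$, and the case $\lambda=\lambda_2$. The obstacle for small $k$ is that $\log|\xi_t|$ is shown in \cite{Fer26} to equal $ct$ only up to errors $t^\delta$. It is conjectured there that $e^{-ct}|\xi_t|$ converges almost surely, to a limit that is positive on survival and has all moments. We prove this conjecture and settle the three open points.

\section{Main results}

Throughout, $d\geq3$ and $\lambda>\lambda_1$ are fixed. Our main theorem places no restriction on how slowly or quickly $k$ grows.

\begin{theorem}\label{thm_main}
Let $k=k(N)\to\infty$. On the event $\{I_k<\infty\}$,
\[
I_k=
\begin{cases}
\dfrac kp+o_\p(k), & \lambda>\lambda_2,\\[2ex]
\dfrac1c\log N+\dfrac kp+o_\p(k), & \lambda_1<\lambda\leq\lambda_2 .
\end{cases}
\]
Moreover there is $a>0$ such that, if $k\leq e^{aN}$ and $1\ll\omega_N\leq e^{aN}$, the events $\{I_k<\infty\}$ and $\{X_{\omega_N}\neq\emptyset\}$ have probability $p+o(1)$ and their symmetric difference has probability $o(1)$.
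\end{theorem}

The second assertion shows that the conditioning agrees with that of Theorem \ref{thm_fernley}. The main input is the conjectured limit theorem on the tree, which holds with an exponential moment.

\begin{theorem}\label{thm_ks}
For every finite $A\subset\T$ there is a random variable $W^A$ such that
\[
e^{-ct}|\xi^A_t|\to W^A\qquad\text{almost surely and in every }L^n,\ n<\infty .
\]
Almost surely $W^A>0$ if and only if $\xi^A$ survives. The variable $\sup_te^{-ct}|\xi_t^A|$ has an exponential tail.
\end{theorem}

Write $W=W^{\{o\}}$ and $\alpha=\e W$. In Section \ref{sec_entrance} we construct a contact process $(\eta_s)_{s\in\mathbb R}$ on $\T$ which comes in from infinity, with marginals given by
\begin{equation}\label{eq_eta}
\p(\eta_s\cap D=\emptyset)=\e\exp(-e^{cs}W^D),\qquad D\text{ finite}.
\end{equation}
It infects $o$ at times $J_1<J_2<\cdots$, and these describe the reinfections at bounded ordinals. In the next two theorems $X$ is coupled with $\xi$ as in Definition \ref{def_true}.

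\begin{theorem}\label{thm_law}
Let $\lambda_1<\lambda\leq\lambda_2$, and let $\kappa<\infty$ be the number of reinfections of $o$ by $\xi$. With probability tending to $1$, the times $I_1,\dots,I_\kappa$ are exactly those reinfection times, and $I_{\kappa+1}=\infty$ if $\xi$ dies out. Conditionally on the survival of $\xi$,
\[
\big(I_{\kappa+j}-t_N\big)_{j\geq1}\ \xrightarrow{\ (\mathrm d)\ }\ \Big(J_j-\frac1c\log\frac W\alpha\Big)_{j\geq1}
\]
jointly with $\xi$, where $(J_j)$ is independent of $\xi$. In particular the healthy period ends at a time $I_{\kappa+1}$ satisfying
\[
I_{\kappa+1}-\frac1c\log N\ \xrightarrow{\ (\mathrm d)\ }\ \frac1c\log\frac{\alpha\,\mathcal E}{WW^*}.
\]
Here $\mathcal E$ is standard exponential, $W^*$ is defined in Section \ref{sec_entrance}, and $\mathcal E,W,W^*$ are independent.
\end{theorem}

The same argument reduces the cutoff window of \cite{LS17} from $o(\log N)$ to constant order.

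\begin{theorem}\label{thm_curve}
Let $\lambda>\lambda_1$ and $\Phi(x)=1-\e e^{-xW}$. For every $s\in\mathbb R$,
\[
\frac{|X_{t_N+s}|}N\to\Phi\big(e^{cs}W/\alpha\big)\qquad\text{in probability.}
\]
\end{theorem}

Since $\sG$ is simple with probability bounded away from zero, Theorems \ref{thm_main} and \ref{thm_curve} also hold on the uniform simple $d$-regular graph. We do not determine the fluctuations hidden in the term $o_\p(k)$.

\begin{remark}[Earlier ideas]
Joining a forward and a dual infection at size about $\sqrt N$ is the method of \cite{LS17,Fer26}. Curves of the form in Theorem \ref{thm_curve} are known for epidemics approximated by branching processes \cite{BR13,BHK14}. The contact process on $\T$ is not a branching process, and Section \ref{sec_tree} supplies what is needed instead. Swart \cite{Swa09} obtained eigenmeasures for contact processes on groups by compactness, as we do for the eigenfunction $h$ below. Sturm and Swart \cite{SS14} proved uniqueness and convergence in the subcritical case. Our proof of convergence in the supercritical case is a variant of Doeblin's contraction argument.
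\end{remark}

\subsection{Notation}

\begin{description}[labelsep=1.5em,itemsep=-0.2em]
\item[$t_*$] Equal to $t_N$ if $\lambda\leq\lambda_2$, and to $0$ if $\lambda>\lambda_2$.
\item[$H_t$] The history $\bigcup_{s\leq t}\xi_s$, and likewise $H'_t,\hat H_t$ for processes $\xi',\hat\xi$.
\item[$P_t$] The semigroup on the tree, $P_tF(A)=\e F(\xi^A_t)$ for finite $A$.
\item[$p_L$] The probability $\p(\xi_L\neq\emptyset)$, which decreases to $p$.
\item[$\p_{\sG}$] Probability given the graph; $\p$ also averages over the graph.
\item[$C$] A finite constant depending on $d$, $\lambda$ and its subscripts, which may change between lines.
\item[$o_\p(k)$] A term which, divided by $k$, tends to $0$ in probability.
\end{description}

\section{Growth of the contact process on the regular tree}\label{sec_tree}

We use the graphical construction, with recovery marks on vertices and arrows on directed edges, together with additivity and self-duality \cite{Lig99}. Domination by a Yule process gives all the integrability needed on bounded time intervals. On $\T$ or $\sG$, an infection of $n$ vertices dies out in unit time with probability at least
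\begin{equation}\label{eq_die}
\beta^n,\qquad\text{where }\beta:=(1-e^{-1})e^{-\lambda d}.
\end{equation}
In particular $|\xi_t|\to\infty$ on survival.

A \emph{free branch} of a finite set $A$ is a component of $\T\setminus\{x\}$, for some $x\in A$, that does not meet $A$. Free branches are disjoint, and there are at least $(d-2)|A|$ of them. Indeed, if the subtree spanned by $A$ has $n$ vertices then $(d-2)n+2$ edges leave it, and at most $d-2$ leave from each of its vertices outside $A$. As in \cite[Proposition 3.1]{Fer26}, counting the descendants of each $x\in A$ only at $x$ and in its free branches gives
\begin{equation}\label{eq_mean}
\tfrac{d-2}d|A|e^{ct}\leq\e|\xi_t^A|\leq C|A|e^{ct}.
\end{equation}

Call a function of finite sets \emph{$\ell$-Lipschitz} if adding one vertex changes it by at most $\ell$.

\begin{lemma}\label{lem_var}
If $F$ is $\ell$-Lipschitz then $\Var F(\xi^A_t)\leq C\ell^2|A|e^{2ct}$.
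\end{lemma}

\begin{proof}
By additivity, $P_uF$ is $C\ell e^{cu}$-Lipschitz. So the martingale $s\mapsto P_{t-s}F(\xi_s^A)$ has jumps of size at most $C\ell e^{c(t-s)}$, which occur at rate at most $(1+\lambda d)|\xi^A_s|$. Its variance at time $t$ is the expected sum of the squared jumps, which is at most $C\ell^2\int_0^t|A|e^{cs}e^{2c(t-s)}\dd s$.
\end{proof}

\subsection{Convergence of the mean}

Draw $\T$ in the plane, so that the half-edges at each vertex are cyclically ordered. Let $\Gamma$ be the group of automorphisms preserving these orders. Given two half-edges, exactly one element of $\Gamma$ maps the first to the second.

\begin{definition}[Overlap]
For finite $A,B\subset\T$, let
\[
K(A,B):=\frac1d\,\#\{g\in\Gamma:gA\cap B\neq\emptyset\},\qquad K_t(A,B):=\e K(\xi^A_t,B).
\]
\end{definition}

The function $K$ is symmetric. In $A$ it is increasing, $\Gamma$-invariant and $|B|$-Lipschitz, and $K(A,\{o\})=|A|$. By duality $K_t(A,B)=\e K(A,\xi^B_t)$.

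\begin{proposition}\label{prop_mean}
The limit $h(A)=\lim_te^{-ct}\e|\xi^A_t|$ exists. It is $C$-Lipschitz and satisfies $P_th=e^{ct}h$ and $\frac{d-2}d|A|\leq h(A)\leq C|A|$. For every finite $B$, as $t\to\infty$,
\[
\sup_{A\neq\emptyset}\frac1{|A|}\left|e^{-ct}K_t(A,B)-\frac{h(A)h(B)}{h(\{o\})}\right|\to0 .
\]
\end{proposition}

\begin{proof}
For now, define $h(A)$ as the limit of $\frac1T\int_0^Te^{-ct}\e|\xi^A_t|\dd t$ along a sequence $T\to\infty$ that works for all the countably many $A$. Then $h$ is $\Gamma$-invariant, and it has the listed properties by \eqref{eq_mean}, additivity and dominated convergence.

We first show that distant sets contribute almost additively. Say that $A_1,A_2$ are \emph{$n$-separated} if they lie on opposite sides of an edge $e$, both at distance at least $n$ from it. Let $\bar\xi$ be the process with $e$ deleted, and let $A$ be any of $A_1$, $A_2$, $A_1\cup A_2$. Every vertex of $\xi^A_t\setminus\bar\xi^A_t$ descends from an arrow across $e$ with infected tail. So, by duality at the ends of $e$,
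\[
\e|\xi_t^A\setminus\bar\xi_t^A|\leq\epsilon_ne^{ct},\qquad
\epsilon_n:=C\int_0^\infty e^{-cs}\,\p\big(\xi_s\text{ has a vertex at distance}\geq n\text{ from }o\big)\dd s,
\]
and $\epsilon_n\to0$ by dominated convergence. On two sets lying on opposite sides of $e$, the function $K(\cdot,B)$ is additive up to an error $C_B$. This is because an element $g$ counted twice must map $e$ into the subtree spanned by $B$. Hence
\begin{equation}\label{eq_additive}
\big|K_t(A_1\cup A_2,B)-K_t(A_1,B)-K_t(A_2,B)\big|\leq C_B(\epsilon_ne^{ct}+1).
\end{equation}
Taking $B=\{o\}$ and averaging, $h$ is additive on $n$-separated sets up to an error $C\epsilon_n$.

Now fix $B$ and a sign, and set
\[
f_t=\pm e^{-ct}K_t(\cdot,B),\qquad\mu_t=\sup_{A\neq\emptyset}\frac{f_t(A)}{h(A)},\qquad G_t=\mu_th-f_t\geq0 .
\]
Since $P_sf_t=e^{cs}f_{t+s}$, the bounded function $\mu_t$ is non-increasing. By \eqref{eq_additive}, $G_t$ is additive on $n$-separated sets up to an error $\epsilon_{n,t}:=C_B(\epsilon_n+e^{-ct})$.

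Consider a free branch of $A$ attached at $x$. With probability at least some $\delta_n>0$, not depending on $A$, it contains exactly one vertex of $\xi_1^A$ and this vertex is at distance $2n+1$ from $x$. Such a vertex is $n$-separated from the rest of $\xi^A_1$. Remove these vertices one at a time, and use $G_t\geq0$ on what remains. As there are at least $|A|$ free branches,
\[
e^c\big(\mu_th(A)-f_{t+1}(A)\big)=P_1G_t(A)\geq\delta_n|A|\big(G_t(\{o\})-\epsilon_{n,t}\big)^+ .
\]
Dividing by $h(A)\leq C|A|$ and taking the infimum over $A$ gives
\[
\delta_n\big(G_t(\{o\})-\epsilon_{n,t}\big)^+\leq C(\mu_t-\mu_{t+1})\to0 .
\]
Since $n$ is arbitrary, $G_t(\{o\})\to0$. That is, $\mu_t$ and $f_t(\{o\})/h(\{o\})$ have the same limit.

Using both signs, $e^{-ct}K_t(A,B)/h(A)$ converges uniformly in $A$ to a constant. Since $K_t(\{o\},B)=\e|\xi^B_t|$, the definition of $h$ identifies the constant as $h(B)/h(\{o\})$. The case $B=\{o\}$ shows that $h$ is a true limit.
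\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm_ks}]
We omit the superscript $A$ on the process. The non-negative martingale $W_t=e^{-ct}h(\xi_t)$ has an almost sure limit $W^A$.

The generator $\mathcal L$ satisfies $\mathcal Lh=ch$. The jumps of $h(\xi_t)$ are bounded and occur at rate at most $Ch(\xi_t)$, so there is $C_1$ with
\[
\mathcal Le^{\theta h}\leq(c\theta+C_1\theta^2)\,h\,e^{\theta h},\qquad0<\theta\leq1 .
\]
Let $\theta_t$ solve $\theta'=-c\theta-C_1\theta^2$ with $\theta_0=1$. Then $\theta_t\geq\frac c{c+C_1}e^{-ct}$, and $\exp(\theta_th(\xi_t))$ is a non-negative local supermartingale. By the maximal inequality $\sup_tW_t$ has an exponential tail, and hence so does $\overline W=\sup_te^{-ct}|\xi_t|$.

Fix $\delta\in(0,1)$ and $u\in\delta\mathbb N$. By Lemma \ref{lem_var},
\[
\e\Big[\big(|\xi_{t+u}|-K_u(\xi_t,\{o\})\big)^2\Big]\leq C_Ae^{ct+2cu}.
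\]
By Borel--Cantelli, this difference is almost surely $o(e^{ct})$ along $t\in\delta\mathbb N$. Proposition \ref{prop_mean} then gives
\[
\limsup_{t\in\delta\mathbb N}\big|e^{-c(t+u)}|\xi_{t+u}|-W_t\big|\leq\epsilon(u)\overline W,
\]
where $\epsilon(u)\to0$ as $u\to\infty$. So $e^{-ct}|\xi_t|\to W^A$ along $\delta\mathbb N$.

The number of jumps in $[t,t+\delta]$ has compensator at most $C\delta\overline We^{ct}$, and differs from it by a variable of second moment at most $C_Ae^{ct}$. Applying Borel--Cantelli again and letting $\delta\to0$ gives almost sure convergence along real times. Domination by $\overline W$ gives convergence in $L^n$.

Finally, $\e W^A=h(A)$, and $\Var W^A\leq C|A|$ by Lemma \ref{lem_var}. Chebyshev's inequality yields
\begin{equation}\label{eq_cheb}
1-p(A)\leq\p\Big(W^A\leq\tfrac{d-2}{2d}|A|\Big)\leq\frac C{|A|}.
\end{equation}
On survival, therefore, $\p(W^A=0\mid\xi_s,\,s\leq t)\leq C/|\xi_t|\to0$. By L\'evy's zero--one law, $W^A>0$ almost surely on survival.
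\end{proof}

In particular $\alpha=h(\{o\})$. The compensator bound, applied to all jumps in $[0,t]$, and additivity also control the history:
\begin{equation}\label{eq_history}
\e\Big[\Big|\bigcup_{s\leq t}\xi^A_s\Big|^2\Big]\leq C|A|^2e^{2ct}.
\end{equation}

\begin{corollary}\label{cor_overlap}
Let $\xi^A$ and $\hat\xi^B$ be independent, with limits $W^A$ and $\hat W^B$. As $t,u\to\infty$,
\[
e^{-c(t+u)}K(\xi^A_t,\hat\xi^B_u)\to W^A\hat W^B/\alpha\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Fix $L$. Apply Lemma \ref{lem_var} from time $L$ to the $|\hat\xi_u^B|$-Lipschitz function $K(\cdot,\hat\xi^B_u)$. Then apply it, for the second process, to the function $K_{t-L}(\xi_L^A,\cdot)$, which is $C|\xi^A_L|e^{c(t-L)}$-Lipschitz. Together these give
\[
\e\big|K(\xi^A_t,\hat\xi^B_u)-K_{t+u-2L}(\xi^A_L,\hat\xi^B_L)\big|\leq C_{A,B}\,e^{c(t+u)-cL/2}.
\]
By Proposition \ref{prop_mean}, $e^{-c(t+u)}K_{t+u-2L}(\xi^A_L,\hat\xi^B_L)\to e^{-2cL}h(\xi^A_L)h(\hat\xi^B_L)/\alpha$. Let $L\to\infty$.
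\end{proof}

\subsection{The infection coming in from infinity}\label{sec_entrance}

Infect each vertex independently with probability $e^{c(s-t)}$ and run the process for time $t$. By duality, a finite set $D$ is then healthy with probability $\e[(1-e^{c(s-t)})^{|\xi^D_t|}]$. As $t\to\infty$ this tends to the right side of \eqref{eq_eta}, which therefore defines a law for each $s$. By duality and the Markov property of $\xi^D$, running the dynamics for time $r$ takes the law for $s$ to the law for $s+r$. This defines $(\eta_s)_{s\in\mathbb R}$.

Each vertex lies in $\eta_s$ with probability at most $\alpha e^{cs}$, so $o$ is infected only finitely often before any given time. As $s\to\infty$ we have $\p(\eta_s\cap D\neq\emptyset)\to p(D)$. So with probability at least $p(D)$ the set $D$ is visited at arbitrarily late integer times, and then almost surely $o$ is infected infinitely often. Taking $D$ large in \eqref{eq_cheb} shows that $J_1<J_2<\cdots$ are almost surely all finite.

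Let $W_r^*$ be the limit in Theorem \ref{thm_ks} for the process in which $o$ is held infected during $[0,r]$, and let $W^*$ be the increasing limit of $W^*_r$ as $r\to\infty$. By duality, $o$ is healthy in $\eta$ throughout $[s-r,s]$ with probability $\e\exp(-e^{cs}W_r^*)$. Hence $\p(J_1>s)=\e\exp(-e^{cs}W^*)$. It follows that $0<W^*<\infty$ almost surely and
\begin{equation}\label{eq_J1}
J_1\overset{(\mathrm d)}=\frac1c\log\frac{\mathcal E}{W^*}.
\end{equation}

\section{Reinfection on the configuration model}

\subsection{Lifting the infection to the tree}

Let $\F$ be the disjoint union of three plane copies of the tree, with roots $o_1=o$, $o_2$, $o_3$. The first copy is $\T$ itself, and the other two are needed only for Theorem \ref{thm_curve}. A \emph{rooted set} is a union of three finite subtrees, one containing each root. For $A\subset\T$ and $B\subset\F$ we define $K(A,B)$ and $W^B$ by summing over the three components.

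\begin{definition}[The cover]
Order the half-edges at each vertex of $\sG$ cyclically by their numbering. Let $\pi:\F\to\sG$ be the unique covering map that preserves cyclic orders and sends a fixed half-edge at $o_i$ to the first half-edge of vertex $i$. A \emph{deck map} is an order-preserving isomorphism $g$ between components of $\F$, possibly equal, such that $\pi\circ g=\pi$ on half-edges. If $\pi(x)=\pi(y)$, then exactly one deck map takes $x$ to $y$.
\end{definition}

We can reveal $\pi$ one edge at a time, pairing a half-edge of $\sG$ with a uniform free half-edge when it is first needed. A pairing is a \emph{clash} if it lands on a vertex already seen. When $n\leq N/2$ vertices have been seen, this has probability at most $2n/N$. So for a rooted set $U$,
\begin{equation}\label{eq_inj}
\p(\pi\text{ is not injective on }U)\leq C|U|^2/N .
\end{equation}

The next coupling is that of \cite{MV16}; see also \cite{LS17,Fer26}.

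\begin{definition}[True infection]\label{def_true}
Run $\xi$ on marks independent of $\sG$. Its \emph{true part} $\tilde\xi\subset\xi$ uses the same marks, but ignores any arrow whose target has the same image under $\pi$ as a different vertex currently in $\tilde\xi$. We put $X_t=\pi(\tilde\xi_t)$.
\end{definition}

Each infected vertex of $\sG$ has exactly one true representative. So $X$ is a contact process on $\sG$, with respect to the filtration generated by $\sG$ and the marks. If $\pi$ is injective on $H_t$, then $\tilde\xi=\xi$ up to time $t$. The construction works from any finite initial set, keeping one representative of each image. It also works when $o$ is held infected, or when infections are deleted according to the past.

\subsection{Lower bound}

Vertex $1$ behaves like the root of the tree until time $t_N-O(1)$, although the two infections can be matched exactly for only half as long.

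\begin{proposition}\label{prop_early}
For finite $A,D\subset\T$ and $0\leq L\leq T$,
\begin{align}
\big|\p(X_T^{\pi A}\cap\pi D\neq\emptyset)-\p(\xi^A_T\cap D\neq\emptyset)\big|&\leq C_{A,D}\,e^{cT}/N,\label{eq_early1}\\
\big|\p(\exists\,t\in[L,T]:1\in X_t)-\p(\exists\,t\in[L,T]:o\in\xi_t)\big|&\leq Ce^{cT}/N.\label{eq_early2}
\end{align}
\end{proposition}

\begin{proof}
On either graph, each event is determined by the forward process on $[0,T/2]$ and an independent dual process run from time $T$ down to $T/2$. For \eqref{eq_early1} the dual starts from the target set. For \eqref{eq_early2} it is held infected at the root during $[L\vee T/2,T]$.

Lift both processes as in Definition \ref{def_true}. Let $U$ be the smallest rooted set containing the two histories on the tree. If $\pi$ is injective on $U$, then the event on $\sG$ and the event on $\T$ coincide. By \eqref{eq_inj} it suffices to show that $\e|U|^2=O(e^{cT})$.

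For \eqref{eq_early1} this is \eqref{eq_history}. For \eqref{eq_early2}, the dual is contained in the union, over integers $0\leq j\leq T/2$, of the processes in which $o$ is held infected during the dual time interval $[j,j+1]$. By Yule domination and \eqref{eq_history}, the size of the $j$th history has $L^2$ norm at most $Ce^{c(T/2-j)}$. Now sum over $j$.
\end{proof}

When $\lambda\leq\lambda_2$, Theorem \ref{thm_tree}(b) and \eqref{eq_early2} give the long healthy period:
\begin{equation}\label{eq_healthy}
\lim_{L\to\infty}\limsup_{N\to\infty}\p\big(\exists\,t\in[L,t_N-L]:1\in X_t\big)=0 .
\end{equation}

\subsection{Upper bound}

\begin{remark}
The argument has three parts.
\begin{itemize}[leftmargin=*]
\item A forward and a dual infection, of total duration $t_N+O(1)$, miss each other with probability close to $e^{-K/N}$, where $K$ is their overlap. With Corollary \ref{cor_overlap} this gives the limit laws.
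\item At later times, vertex $1$ is infected essentially whenever its dual survives. We prove this separately before and after time $3t_N$.
\item Vertex $1$ is therefore infected for a fraction $p$ of the time. It recovers at rate $1$, so it is reinfected at rate $p$.
\end{itemize}
\end{remark}

\subsubsection{Joining two infections}

Set $R=\lfloor\log N/\sqrt{\log\log N}\rfloor$, so that $d^R=N^{o(1)}$. The first lemma concerns only the random graph.

\begin{lemma}\label{lem_match}
Let $H_0\subset H$ be subtrees of $\T$ containing $o$, let $\hat H$ be a rooted set, and let $A\subset H$ and $B\subset\hat H$ be disjoint. Put $S=H_0\cup\hat H$ and $Q=H\cap\hat H$. Suppose that
\[
|S|\leq\sqrt{N/\log N},\qquad|Q|\leq\log^2N,\qquad\dist(x,H_0)\leq R\ \text{ for all }x\in H .
\]
Then the following hold uniformly over these deterministic sets.
\begin{enumerate}[label=(\alph*)]
\item With probability $1-o(1)$, the map $\pi$ is injective on $S$ and, for each $x\in A$ with $\pi(x)\in\pi B$, no vertex of $H$ within distance $R$ of $x$ shares its image with another vertex of $H$.
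\item $\p(\pi A\cap\pi B=\emptyset)=\exp(-K(A,B)/N)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal $\pi$ on $S$. By \eqref{eq_inj} we may assume that it is injective there, and we condition on it throughout. Note that the geodesic from a vertex of $H$ to a vertex of $\hat H\cap\T$ passes through $Q$.

For $z\in S$, let $\Lambda(z)$ be the set of non-identity deck maps $g$ defined at $z$ with $\dist(gz,S)\leq3R$. We claim that
\begin{equation}\label{eq_deck}
\p(\Lambda(z)\neq\emptyset)\leq N^{-1/2+o(1)},\qquad\p(|\Lambda(z)|\geq2)\leq N^{-1+o(1)}.
\end{equation}
Reveal the ball of radius $3R$ about $\pi(z)$ breadth first, which takes $N^{o(1)}$ pairings. Each is a clash with conditional probability at most $N^{-1/2+o(1)}$. Call a clash \emph{short} if it lands within distance $9R$ of $\pi(z)$ in the graph revealed so far; this has conditional probability at most $N^{-1+o(1)}$.

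If there is no clash, the ball is a tree meeting the forest $\pi S$ in one connected piece. If there is a single clash and it is not short, the ball is a tree meeting $\pi S$ in two pieces. In both cases it lifts isomorphically to the ball about $z$. Each piece lifts into $g^{-1}S$ for exactly one deck map $g$, and the piece containing $\pi(z)$ gives the identity. So $|\Lambda(z)|$ is $0$ in the first case and at most $1$ in the second, which proves \eqref{eq_deck}.

\emph{Proof of (a).} By a union bound, with probability $1-o(1)$ we have $|\Lambda(z)|\leq1$ for all $z\in S$, and $\Lambda(z)=\emptyset$ for all $z\in S$ within distance $R$ of $Q$. Suppose that (a) fails on this event. Then there are $x\in A$ and $y\in H$ with $\dist(x,y)\leq R$, and non-identity deck maps $g,g'$ with $gx\in B$ and $g'y\in H$.

Take $z\in H_0$ within distance $R$ of $x$. Both $g$ and $g'$ lie in $\Lambda(z)$, so $g=g'$. Then $gx\in\hat H$ is within distance $R$ of $gy\in H$, and hence of $Q$. But $g^{-1}\in\Lambda(gx)$, a contradiction.

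\emph{Proof of (b).} Let $\mathcal K$ be the set of order-preserving isomorphisms $g$ from $\T$ onto a component of $\F$ such that $gA\cap B\neq\emptyset$ and $g^{-1}S\cap S=\emptyset$. At most $d|S|^2=o(N)$ maps violate the second condition, so
\[
|\mathcal K|=dK(A,B)+o(N).
\]
Since $A\cap B=\emptyset$ and $\pi$ is injective on $S$, the sets $\pi A$ and $\pi B$ meet if and only if $\mathcal K$ contains a deck map.

We identify a directed edge with the half-edge at its tail. Given $g\in\mathcal K$, take $x\in A$ with $gx\in B$. The geodesic from $S$ to $x$ lies in $H$ and has length at most $R$. Let $e$ be the directed edge by which it enters the subtree $g^{-1}S$, and let $f$ be the reversal of $ge$. Then $f$ is a half-edge at a vertex of $S$ within distance $R$ of $B$, and it is not part of an edge of $S$. The pair $(e,f)$ determines $g$, and $g$ is a deck map if and only if $\pi(e)$ is paired with $\pi(f)$.

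Call such an $f$ a \emph{target} of $e$, and let $k_e\leq d|S|$ be the number of targets of $e$. Then $\sum_ek_e=|\mathcal K|\leq d|S||H|\leq N^{1+o(1)}$.

Starting again from the knowledge of $\pi$ on $S$ alone, reveal the remaining edges of $H$ one at a time, moving away from $o$. Let $Z_e$ indicate that the step for $e$ makes a new pairing, and that this pairing joins $\pi(e)$ to the image of one of its targets. If some $Z_e=1$, then $\mathcal K$ contains a deck map. Conversely, suppose that $g\in\mathcal K$ is a deck map and that the event in (a) holds. The edge $\{\pi(e),\pi(f)\}$ is not an edge of $\pi S$, and by (a) it is not the image of any other edge of $H$. So it is created at the step for $e$, and $Z_e=1$. It remains to estimate $\p(\sum_eZ_e=0)$.

Given the earlier steps, $Z_e=1$ with probability
\[
q_e=\frac{k'_e}{dN-O(N^{1/2+o(1)})},
\]
where $k_e'\leq k_e$ counts the targets whose pairing with $\pi(e)$ is still possible. A pair $(e,f)$ can be lost in two ways.
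\begin{itemize}[leftmargin=*]
\item The half-edge $\pi(e)$ is already paired. Then the tail of $e$ shares its image with another vertex of $S\cup H$, so it is within distance $R$ of some $z\in H_0$ with $\Lambda(z)\neq\emptyset$.
\item The half-edge $\pi(f)$ is already paired, or equals $\pi(e)$. Then the vertex $z$ of $f$ has its image in $\pi H$. So either $\Lambda(z)\neq\emptyset$, or $z\in H$ and hence $z$ is within distance $R$ of $Q$.
\end{itemize}
By \eqref{eq_deck}, the expected number of edges $e$ of the first kind and half-edges $f$ of the second kind is at most $N^{o(1)}$. Each belongs to at most $N^{1/2+o(1)}$ pairs. Therefore
\[
\e\sum_e\Big|q_e-\frac{k_e}{dN}\Big|\leq N^{-1/2+o(1)},\qquad\sum_e\Big(\frac{k_e}{dN}\Big)^2\leq N^{-1/2+o(1)} .
\]
By the first bound, using one uniform variable for each step, $(Z_e)$ can be coupled to agree with independent Bernoulli variables of means $k_e/dN$ with probability $1-o(1)$. By the second, these all vanish with probability $\exp(-|\mathcal K|/dN)+o(1)$.
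\end{proof}

We now apply this to infections. Put
\[
u=\frac1c\log\frac{\sqrt N}{\log N}.
\]
Fix a finite $D\subset\F$. Let $\hat\xi$ be a contact process from $D$ on an independent family of marks, and let $\hat X$ be the image of its true part.

For later use we allow the forward infection to be held back until a time $r=r(N)\geq0$. Let $\xi'\subset\xi$ be obtained by deleting infections, according to the past of $\xi'$, at finitely many deterministic times up to $r$. Assume that
\begin{equation}\label{eq_held}
|\xi'_r|\leq M\ \text{ for a constant }M,\qquad\e|H'_r|=O(\log^3N).
\end{equation}
Let $X'$ be the image of its true part. The basic case is $r=0$, $\xi'=\xi$, $X'=X$.

\begin{lemma}\label{lem_meet}
Suppose that $\lambda\leq\lambda_2$ or $D\cap\T=\emptyset$. Let $s$ be either fixed or in $[0,\log\log N]$, and put $t=r+t_N+s-u$. Then
\[
\p\big(X'_t\cap\hat X_u=\emptyset\ \big|\ \text{all marks on }\F\big)=\exp\big(-K(\xi'_t,\hat\xi_u)/N\big)+o_\p(1).
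\]
\end{lemma}

\begin{proof}
Take $H_0=H'_{r+u}$, $H=H'_t$, $A=\xi'_t$ and $B=\hat\xi_u$, and let $\hat H$ be the smallest rooted set containing $\hat H_u$. These sets are independent of $\sG$. We check that they satisfy the hypotheses of Lemma \ref{lem_match} with probability $1-o(1)$.

By \eqref{eq_history} and \eqref{eq_held}, $\e|S|=O(\sqrt N/\log N)$. The interval $[r+u,t]$ has length $v=O(\log\log N)$. The expected number of infection paths from $\xi'_{r+u}$ making $R$ jumps in this interval is at most $\e|\xi'_{r+u}|\,(\lambda dv)^R/R!=o(1)$, so we may assume that there are none.

If $D\cap\T=\emptyset$, then $Q=\{o\}$ and $A\cap B=\emptyset$. If $\lambda\leq\lambda_2$, then $\p(A\cap B\neq\emptyset)\leq\p(\xi_{t+u}\cap D\neq\emptyset)\to0$. In that case we also bound the junction by Theorem \ref{thm_tree}(b), as in \cite{Fer26}. Splitting the sum over vertices at distance $2\log_{d-1}N$ from $o$ gives
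\[
\e|Q|\leq C_D\sum_{x\in\T}\p(x\in H)(d-1)^{-\dist(o,x)/2}\leq C_D\log N+\frac{C_D\,\e|H|}N=O(\log N).
\]

Now work on the event in Lemma \ref{lem_match}(a). All of $\xi'_{r+u}$ and all of $B$ are true, so $\hat X_u=\pi B$. If $x\in A$ and $\pi(x)\in\pi B$, an infection path from $\xi'_{r+u}$ to $(x,t)$ stays in $H$ and within distance $R$ of $x$. None of its arrows is ignored, so $x$ is true. Thus $X'_t$ meets $\hat X_u$ exactly when $\pi A$ meets $\pi B$, and Lemma \ref{lem_match}(b) applies.
\end{proof}

\subsubsection{The limit laws}

Take $r=0$ and $s$ fixed, with $D$ as in Lemma \ref{lem_meet}. Given $\sG$ and the marks up to time $t$, duality shows that $\{X_{t_N+s}\cap\pi D=\emptyset\}$ and $\{X_t\cap\hat X_u=\emptyset\}$ have the same probability. Since $e^{c(t+u)}=Ne^{cs}$, Lemma \ref{lem_meet} and Corollary \ref{cor_overlap} give
\begin{equation}\label{eq_stable}
\e\big[\phi\,\1\{X_{t_N+s}\cap\pi D=\emptyset\}\big]\to\e\big[\phi\,\exp(-e^{cs}W\hat W^D/\alpha)\big]
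\end{equation}
for every bounded function $\phi$ of $\xi$ up to a fixed time. By approximation in $L^1$, the same holds for every bounded function $\phi$ of $\xi$.

\begin{proof}[Proof of Theorem \ref{thm_curve}]
Let $x_N=1-|X_{t_N+s}|/N$ and $y=1-\Phi(e^{cs}W/\alpha)$. Given $\xi$, the vertices $2,\dots,N$ are exchangeable. So \eqref{eq_stable} with $D=\{o_2\}$ and $\phi=y$ gives $\e[x_Ny]\to\e[y^2]$. With $D=\{o_2,o_3\}$ and $\phi=1$ it gives $\e[x_N^2]\to\e[y^2]$. Hence $\e[(x_N-y)^2]\to0$.
\end{proof}

Since $W>0$ on survival and $\Phi(x)\uparrow p$ as $x\to\infty$, we deduce that
\begin{equation}\label{eq_gamma}
\gamma_L:=\limsup_{N\to\infty}\p\big(X_L\neq\emptyset,\ |X_{t_N+L}|<pN/2\big)\to0\qquad\text{as }L\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_law}]
By \eqref{eq_inj}, with probability $1-o(1)$ the process $X$ is an injective image of $\xi$ on $[0,L]$. Combine this with Theorem \ref{thm_tree}(b) and \eqref{eq_healthy}. Outside an event whose probability vanishes as $N\to\infty$ and then $L\to\infty$, the assertions about $I_1,\dots,I_\kappa$ and about extinction hold, and $I_{\kappa+j}$ is the $j$th infection time of vertex $1$ after $t_N-L$.

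Put $\sigma=\frac1c\log(W/\alpha)$. Let $\eta$ be independent of $\xi$, with $\eta_{-\infty}=\emptyset$, and let $\mathcal B\subset\T$ be a fixed ball about $o$. By \eqref{eq_stable}, \eqref{eq_eta} and inclusion--exclusion, $\pi^{-1}(X_{t_N-L})\cap\mathcal B$ converges in law to $\eta_{\sigma-L}\cap\mathcal B$, jointly with $\xi$.

With probability $1-o(1)$, the set $\pi\mathcal B$ induces a copy of $\mathcal B$ in $\sG$. Fix $L'$. The probability that an infection path from outside this ball reaches its centre within time $L+L'$ tends to $0$ as the radius grows, uniformly in $N$. Apply the Markov property at time $t_N-L$, testing against functions of $\xi$ up to a fixed time. It follows that the path of vertex $1$ on $t_N+[-L,L']$ converges, in total variation and jointly with these test functions, to the path of $o$ in $(\eta_{\sigma+s})_{s\in[-L,L']}$.

On survival $\sigma$ is finite, and the shifted process infects $o$ at the times $J_j-\sigma$. Letting $L,L'\to\infty$ gives the convergence, and \eqref{eq_J1} gives the final formula.
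\end{proof}

\subsubsection{Later times}

\begin{proposition}\label{prop_middle}
If $t=t(N)\leq3t_N$ and $t-t_*\to\infty$, then $\liminf_N\p(1\in X_t)\geq p^2$.
\end{proposition}

\begin{proof}[Proof for $\lambda>\lambda_2$]
Let $q_t(A,D)=\p_{\sG}(X^{\pi A}_t\cap\pi D\neq\emptyset)$. Call a diverging sequence $t$ \emph{good} if $q_t(A,D)\to p(A)p(D)$ in probability for all finite $A,D\subset\T$.

For $t\geq2L$ we have $q_t(A,D)\leq\p_{\sG}(X_L^{\pi A}\neq\emptyset)\,\p_{\sG}(X_L^{\pi D}\neq\emptyset)$. By local convergence, $q_t(A,D)\leq p(A)p(D)+o_\p(1)$ for every diverging $t$. If also $t\leq\frac34t_N$, then $\e q_t(A,D)\to p(A)p(D)$ by \eqref{eq_early1} and Theorem \ref{thm_tree}(c). So such a sequence is good.

Let $t$ and $t'$ be good, and let $\mathcal B\subset\T$ be a ball. Write $\bar\nu$ for the upper invariant measure, which satisfies $\bar\nu(\chi\cap D\neq\emptyset)=p(D)$. By inclusion--exclusion, the law of $\pi^{-1}(X_t^{\pi A})\cap\mathcal B$ given $\sG$ converges in probability to the restriction of $p(A)\bar\nu+(1-p(A))\delta_\emptyset$. The Markov property and monotonicity give
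\[
q_{t+t'}(A,D)\geq p(A)p(D)\int p(\chi\cap\mathcal B)\,\bar\nu(\mathrm d\chi)-o_\p(1).
\]
The measure $\bar\nu$ is carried by infinite sets, so by \eqref{eq_cheb} the integral tends to $1$ as $\mathcal B\uparrow\T$. Thus $t+t'$ is good. Any diverging $t\leq3t_N$ is the sum of four good sequences $t/4$.
\end{proof}

\begin{proof}[Proof for $\lambda\leq\lambda_2$]
We keep the infection small until time about $t-t_N$. Fix $T_1$ with $\frac{d-2}de^{cT_1}\geq2$. Write $t=r+t_N+s$, where $r$ is a multiple of $T_1$, both $r$ and $s$ diverge, and $s\leq\log\log N$. Let $n=\lfloor\log^2N\rfloor$ and fix $M$.

Define $\xi'$ as follows. At each of the times $T_1,2T_1,\dots,r$, if more than $n$ vertices are infected, keep only $n$ of them. At time $r$, reduce further to exactly $M$ vertices, or to none if there are fewer than $M$. There are $O(\log N)$ rounds, so \eqref{eq_held} holds.

By \eqref{eq_mean} and Lemma \ref{lem_var}, a round that starts with $n$ vertices ends with fewer than $n$ with probability at most $C/n$. With probability $1-o(1)$ this happens in no round. Until the first deletion $\xi'=\xi$, so
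\[
\p(|\xi'_r|=M)\geq\p(|\xi_r|\geq M)-o(1)\geq p-o(1).
\]

Deletions can only reduce the infection. So duality and Lemma \ref{lem_meet} with $D=\{o\}$ give
\[
\p(1\in X_t)\geq1-\e\exp\big(-K(\xi'_{t-u},\hat\xi_u)/N\big)-o(1).
\]
Condition on $\xi'_r$ of size $M$, and let $W^x$ be the limit for the descendants of $(x,r)$. By \eqref{eq_cheb} and additivity, with probability at least $1-C/M$ some $x\in\xi'_r$ has $W^x\geq\frac{d-2}{2d}$. Apply Corollary \ref{cor_overlap} to each of the $M$ vertices; by $\Gamma$-invariance the rate of convergence does not depend on their positions. Since $K$ is increasing,
\[
\frac{K(\xi'_{t-u},\hat\xi_u)}N\geq e^{cs}\Big(\max_{x\in\xi'_r}W^x\hat W/\alpha-o_\p(1)\Big).
\]
Here $s\to\infty$, and $\hat W>0$ independently with probability $p$. Hence $\liminf_N\p(1\in X_t)\geq p^2(1-C/M)$. Let $M\to\infty$.
\end{proof}

Beyond time $3t_N$ we use expansion. There is $\iota>0$ such that, with probability $1-o(1)$, every $A\subset[N]$ with $|A|\leq N/2$ has at least $\iota|A|$ edges leaving it (\cite{Bol88}; for the multigraph see \cite[Lemma 5.3]{BKW14}). Estimates like part (b) below appear in \cite{MV16}.

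\begin{lemma}\label{lem_large}
For every $\epsilon\in(0,p/2]$ there are $T_0,a>0$ such that, with probability $1-o(1)$, the following hold for all $A,B\subset[N]$ of size at least $\epsilon N$.
\begin{enumerate}[label=(\alph*)]
\item $\p_{\sG}(X^A_1\cap B=\emptyset)\leq e^{-aN}$.
\item $\p_{\sG}(|X_t^A|<pN/2)\leq e^{-aN}$ for each $t\in[T_0,e^{aN}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By expansion there is a constant $\varrho$ such that all but $\min(\epsilon/2,p/20)N$ vertices are within distance $\varrho$ of $A$. Call these vertices \emph{close}. If a set $B'$ contains $m$ close vertices, then at least $m/d^{2\varrho+1}$ of them are joined to $A$ by disjoint paths of length at most $\varrho$. The paths carry the infection in unit time independently, each with probability bounded below. So for some constant $\delta>0$,
\begin{equation}\label{eq_close}
\p_{\sG}(X_1^A\cap B'=\emptyset)\leq e^{-\delta m}.
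\end{equation}
This proves (a).

For (b), choose $m$ with $e^{-\delta m}\leq p/20$. Then choose $T_0\geq1$ with $\p(|\xi_{t-1}|\geq2m)\geq19p/20$ for all $t\geq T_0$, and let $t\in[T_0,2T_0]$. Let $\pi'$ be the order-preserving cover from $\T$ that sends the fixed half-edge at $o$ to a uniform half-edge of $\sG$, and put $w=\pi'(o)$. Given $\sG$, each $\pi'(x)$ is uniform on $[N]$.

With probability $1-o(1)$ the graph is locally a tree at all but $o(N)$ vertices. On such a graph $X^{\{w\}}_{t-1}$ is the injective image of $\xi_{t-1}$ under $\pi'$ with probability $1-o(1)$, uniformly in $t$. By Markov's inequality, the probability that more than half of $\xi_{t-1}$ is mapped to vertices that are not close is at most $p/10$. By duality and \eqref{eq_close},
\[
\frac{\e_{\sG}|X_t^A|}N=\p_{\sG}\big(X^{\{w\}}_t\cap A\neq\emptyset\big)\geq\Big(\frac{19}{20}-\frac1{10}-\frac1{20}\Big)p-o(1).
\]

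Count only the vertices reached from $A$ by infection paths with at most $n$ jumps. For a large constant $n$, their expected number is still at least $3pN/4$. The corresponding indicators are independent for vertices at mutual distances above $2n+2$. Split $[N]$ into boundedly many such classes and apply Hoeffding's inequality to each. This gives $\p_{\sG}(|X_t^A|<pN/2)\leq e^{-2aN}$ for some $a>0$. Since $p/2\geq\epsilon$, we may iterate this bound over at most $e^{aN}$ steps with lengths in $[T_0,2T_0]$.
\end{proof}

\subsubsection{Counting the reinfections}

Let $\tau$ be the extinction time of $X$. Put $Y_t=\1\{1\in X_t\}$ and $V_t=\int_0^tY_s\dd s$. Let $a_0$ be the constant $a$ of Lemma \ref{lem_large} for $\epsilon=p/2$.

\begin{proposition}\label{prop_occupation}
For every sequence $T=T(N)\to\infty$,
\[
V_{t_*+T}=p\min\big(T,(\tau-t_*)^+\big)+o_\p(T).
\]
\end{proposition}

\begin{proof}
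Build $X$ from a graphical construction on $\sG$. For $t\geq L$, let $Y_t^L\geq Y_t$ indicate that the dual process from $(1,t)$ survives for time $L$. Define
\[
\Delta_t=\p\big(X_t\neq\emptyset,\ Y^L_t=1,\ Y_t=0\big).
\]
We claim that
\begin{equation}\label{eq_defect}
\lim_{L\to\infty}\limsup_{N\to\infty}\frac1T\int_{t_*+L}^{t_*+T}\Delta_t\dd t=0 .
\end{equation}

For $t\geq2L$, the event $\{X_L\neq\emptyset,Y_t^L=1\}$ has probability $p_L^2+o(1)$ and contains $\{Y_t=1\}$. So Proposition \ref{prop_middle} gives $\Delta_t\leq p_L^2-p^2+o(1)$, uniformly for $t_*+\sqrt T\leq t\leq3t_N$. Earlier times contribute at most $T^{-1/2}$ to \eqref{eq_defect}.

For $t>3t_N$, fix $\epsilon\in(0,p/2]$ with $\beta^{-\epsilon}\leq e^{a_0/2}$, and put $t'=t-t_N-L-1$. Run $X$ until time $t'$, and run the dual from $(1,t)$ for time $t_N+L$. One unit of time separates the two. By \eqref{eq_gamma} for the dual and Lemma \ref{lem_large}(a),
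\[
\Delta_t\leq\p\big(0<|X_{t'}|<\epsilon N\big)+\gamma_L+o(1),
\]
uniformly in $t$. If $t_*+T\leq e^{a_0N}$, the first term is at most $\gamma_L+o(1)$, by \eqref{eq_gamma} and Lemma \ref{lem_large}(b) applied from time $t_N+L$. Otherwise we use \eqref{eq_die}:
\[
\int_0^\infty\p\big(0<|X_s|<\epsilon N\big)\dd s\leq\beta^{-\epsilon N}\int_0^\infty\p(s<\tau\leq s+1)\dd s\leq e^{a_0N/2}=o(T).
\]
This proves \eqref{eq_defect}.

Given $\sG$, the process $Y^L$ is stationary, has range of dependence $L$, and has mean $p_L+o_\p(1)$. Chebyshev's inequality at finitely many points, with monotonicity in between, gives
\[
\sup_{L\leq x\leq T}\Big|\int_{t_*+L}^{t_*+x}Y_t^L\dd t-p_Lx\Big|=o_\p(T).
\]
Take $x=\min(T,(\tau-t_*)^+)$; the case $x<L$ is trivial. Replacing $Y^L$ by $Y$ in this integral costs at most $\int_{t_*+L}^{t_*+T}\Delta_t\dd t$ in expectation. Finally $V_{t_*}$ is tight, by \eqref{eq_healthy} when $\lambda\leq\lambda_2$ and trivially otherwise. Let $L\to\infty$.
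\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The infected periods of vertex $1$ have independent standard exponential lengths. Let $\Sigma_k$ be the sum of the first $k$ lengths, completed by independent copies if there are fewer than $k$. Then $\Sigma_k=k+o_\p(k)$. On $\{I_k<\infty\}$ we have $V_{I_k}=\Sigma_k$, and on $\{I_k=\infty\}$ we have $V_\infty\leq\Sigma_k$.

Fix $\epsilon\in(0,1)$ and put $T_\pm=(1\pm\epsilon)k/p$. If $I_k\leq t_*+T_-$, then $V_{t_*+T_-}\geq\Sigma_k$. If $t_*+T_+<I_k<\infty$, then $\tau>t_*+T_+$ and $V_{t_*+T_+}\leq\Sigma_k$. By Proposition \ref{prop_occupation}, both events have probability $o(1)$. This proves the first assertion.

For the second, $\p(\tau>L)\to p_L$ for each $L$. By \eqref{eq_gamma} and Lemma \ref{lem_large}(b), $\liminf_N\p(\tau>e^{a_0N})\geq p_L-\gamma_L$. Hence
\[
\p(\tau>e^{a_0N})\to p,\qquad\p(\omega_N<\tau\leq e^{a_0N})\to0\quad\text{for every }\omega_N\to\infty .
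\]
Let $a=a_0/2$ and $k\leq e^{aN}$. If $I_k<\infty$ then $\tau\geq\Sigma_k$, which diverges in probability. Conversely, if $\tau>e^{a_0N}$, then Proposition \ref{prop_occupation} with $T=2k/p$ gives $V_\infty>\Sigma_k$ outside an event of probability $o(1)$, and so $I_k<\infty$. Thus both events in the theorem agree with $\{\tau>e^{a_0N}\}$ up to probability $o(1)$.
\end{proof}

\end{document}
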